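# The Invariant Measure of a Loop Group is a Continuous Product over the Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a simply connected compact Lie group with simple Lie algebra. Pickrell constructed an $LK$-biinvariant probability measure on a distributional completion of the complex loop group. We prove that every ergodic measure of this kind is a continuous product over the circle: the restrictions of the generalized loop to disjoint arcs are independent, and its restrictions to complementary arcs determine it. For $K\ne G_2$ this product is a black noise. The regular representation of the loop group then has a non-Fock factorization and decomposes over Cantor subsets of the circle. For every $K$ its only irreducible subrepresentation is the space of constants.

## §0. Introduction.

Throughout, $K$ is a compact, simply connected Lie group with simple Lie algebra, and $G=K^{\mathbb C}$. Our starting point is the following result of Pickrell [Pi1]. A second proof, and an extension to symmetric spaces, are in [Pi2].

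**Theorem (0.1).** *The formal completion $\mathbf LG$ of the complex loop group carries a probability measure which is invariant under left and right translation by $L_{pol}K$.*

We call any such measure *invariant*. Pickrell obtained one as a limit of Wiener measures at infinite temperature. He conjectured that it is unique, and that it is preserved by the group $\mathcal D$ of orientation-preserving analytic diffeomorphisms of $S^1$.

This measure is the natural substitute for Haar measure on the loop group, which raises two questions. In what sense is it the product $\prod_{S^1}dk$, given that a generalized loop has no values at points? And how does its $L^2$ space decompose? On the second question, [Pi3] suggests that the orthogonal complement of the constants may be irreducible. We will answer the first question and deduce a continuous decomposition of $L^2$, which disproves this suggestion.

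We first explain the terms. The groups of polynomial and real analytic loops are denoted $L_{pol}K$ and $L_{an}K$. The formal completion is
$$\mathbf LG=G(\mathbb C((z^{-1})))\times_{G(\mathbb C[z,z^{-1}])}G(\mathbb C((z))).$$
The hyperfunction completion $L_{hyp}G\subset\mathbf LG$ is formed in the same way from holomorphic maps on the two sides of $S^1$, modulo analytic loops. Analytic loops and $\mathcal D$ act continuously on it (see [Pi2], §0).

An invariant measure is carried by the top stratum, where $g=g_-g_0g_+$ ([Pi1], Part I, (2.1)). Let $\Delta_+$ and $\Delta_-$ be the open disks bounded by $S^1$ and centered at $0$ and $\infty$. We call them the two *sides*. The *frame* $h$ of $g$ is the pair
$$h_+=g_0g_+,\qquad h_-=g_-^{-1},$$
so that $g=h_-^{-1}h_+$. The top stratum of $L_{hyp}G$ is thereby identified with the Polish space
$$\Omega=\{\text{holomorphic maps }h:\Delta_+\cup\Delta_-\to G\}\,/\,\text{left multiplication by constants}.$$

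Generalized loops can be restricted to open sets. We say that $g,g'\in\Omega$ *agree on* an open set $O\subset S^1$ if $h'h^{-1}$ extends holomorphically across $O$. For smooth loops this means that $g=g'$ on $O$.

An *elementary set* is a finite union of open arcs which is the interior of its closure. Unions and complements of elementary sets are formed modulo finite sets. Given a measure on $\Omega$ and an elementary set $A$, let $\mathcal F_A$ be the $\sigma$-field generated by the null sets and the measurable unions of classes of agreement on $A$. This is the information in the restriction of the loop to $A$. We write $E_A$ for conditional expectation given $\mathcal F_A$. Finally, let $\Gamma=C^\infty(S^1,K\times K)$, and let $\Gamma(O)$ be the subgroup of loops with compact support in $O$.

We will need the following preliminary result.

**Theorem (0.2).** *Every invariant measure $\mu$ is carried by $\Omega$ and is preserved by $L_{an}K\times L_{an}K$ and by $\mathcal D$. The representation $\pi$ of analytic loops on $L^2(\mu)$ extends by continuity to $\Gamma$.*

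Our main result is the following.

**Theorem (0.3).** *Let $\mu$ be an ergodic invariant measure.*

*(a) If $A$ and $B$ are disjoint elementary sets, then $\mathcal F_A$ and $\mathcal F_B$ are independent and generate $\mathcal F_{A\cup B}$. In particular, for every partition of the circle into arcs $I_1,\dots,I_n$,*
$$L^2(\mu)=L^2(\mathcal F_{I_1})\otimes\cdots\otimes L^2(\mathcal F_{I_n}).$$
*Moreover $\mathcal F_I$ is generated by the $\mathcal F_{I'}$ for arcs $I'$ with closure in $I$.*

*(b) $L^2(\mathcal F_A)$ is the space of vectors fixed by $\Gamma(A^c)$.*

*(c) Suppose $K\ne G_2$. If $f\in L^2(\mu)$ satisfies $f=E_Af+E_{A^c}f$ for every $A$, then $f=0$.*

Every invariant measure is an average of ergodic ones, so the theorem is not vacuous. We neither use nor prove uniqueness.

Part (a) says that $\mu$ is a continuous product of probability spaces, or a *noise* in the sense of Tsirelson [T]. Part (c) says that this noise is *black*: it has no Gaussian or Poisson part, and its factorization is not of Fock type. Black noises were first constructed by Tsirelson and Vershik [TV]. Later examples include coalescing Brownian motions [T] and critical percolation [SS]. Vershik and Tsilevich ([VT], §1.6) raise the problem of bringing non-Fock factorizations into the representation theory of current groups. By (0.3), one is already present in the regular representation of a loop group.

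**Corollary (0.4).** *Let $\mu$ be an ergodic invariant measure.*

*(a) There is a projection-valued measure $\mathcal S$ on the closed subsets of $S^1$, with values in the center of $\pi(L_{pol}K\times L_{pol}K)''$, such that $E_A=\mathcal S\{S\subset\bar A\}$. Almost every $S$ has Lebesgue measure zero.*

*(b) The only irreducible subrepresentation of $L^2(\mu)$ is the space of constants.*

*(c) If $K\neq G_2$, then almost every nonempty $S$ is a Cantor set, and there are open sets $O$ of arbitrarily small length for which $\Gamma(O)$ acts ergodically.*

The key to (0.3)(a) is that a point of the circle is removable. Along a radius, $Ad\,h$ grows strictly more slowly than the inverse distance to the circle. On the other hand, since $G$ is simply connected, a pole of a $G$-valued function has order at least two in the adjoint representation. Part (c) comes from comparing two conformal weights. An additive functional must have weight $1/2$, whereas the Sugawara formula expresses its weight through a Casimir eigenvalue.

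Both arguments use the Knizhnik–Zamolodchikov equations [KZ]. The closest earlier work is that of Baverez [B1], [B2], who studies one-sided measures of positive level and derives equations of this kind for their one and two point functions. Our Lemma (3.2) is a two-sided, level zero version of that calculation. The strategy of proving a gluing statement in order to obtain a noise follows Schramm and Smirnov [SS].

The paper is organized as follows. In §1 we fix notation. In §2 we prove that the Riemann–Hilbert factors converge. In §3 we derive the Sugawara identity and $\mathcal D$-invariance. In §4 we estimate the frame at the boundary and complete the proof of (0.2). Parts (a) and (b) of (0.3) are proved in §5, and part (c) in §6. In §7 we prove (0.4) and list what remains open.

## §1. Frames and Their Variations.

Fix a faithful unitary representation $V$ of $K$, so that $G\subset SL(V)$. Let $\psi$ be the highest root and $\rho$ half the sum of the positive roots. Normalize the invariant form by $(\psi,\psi)=2$, and let $\kappa=1+(\rho,\psi)$ be the dual Coxeter number. Let $\{e_a\}$ be an orthonormal basis of $i\mathfrak k$. The Casimir element $\sum e_a^2$ acts in the module of highest weight $\lambda$ by
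$$C(\lambda)=(\lambda,\lambda+2\rho),$$
and $C(\psi)=2\kappa$. By a *root vector* we mean a $K$-conjugate $e$ of a highest root vector, with $(e,e^*)=1$. Root vectors span $\mathfrak g$ over $\mathbb R$.

When a representative frame is needed we take $h(\infty)=1$. We write $h^{-1}dh=\theta\,dz$, and let $\theta_n^\pm$, $n\geq1$, be the coefficients in the expansions
$$h^{-1}dh=\sum\theta_n^+z^{n-1}dz\ \text{ at }0,\qquad h^{-1}dh=\sum\theta_n^-w^{n-1}dw\ \text{ at }\infty,\quad w=1/z.$$
The substitution $z\to1/z$ in the frame exchanges the two sides and preserves the class of invariant measures. So it will be enough to prove estimates on one side.

A pair of loops $k=(k_+,k_-)$ acts by $g\cdot k=k_-^{-1}gk_+$, and we put $\pi(k)f(g)=f(g\cdot k)$. If $g$ and $g\cdot k$ are in the top stratum, their frames are related by
$$h'_\pm=\phi\,h_\pm k_\pm.\tag{1.1}$$
In the formal setting $\phi$ is a Laurent polynomial. In the hyperfunction setting it is holomorphic near $S^1$, and on all of $\mathbb C^\times$ if $k$ is.

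Let $X$ be a $\mathfrak g$-valued function holomorphic near $S^1$. Acting on the side $\pm$, it defines a holomorphic vector field $J_\pm(X)$ on $\Omega$. By (1.1) the variation is $\delta h=Yh+hX$ on that side and $\delta h=Yh$ on the other. Here $Y$ is holomorphic near $S^1$, and is determined up to a constant by requiring $\delta h$ to be holomorphic off $S^1$. If $X$ is holomorphic on $r\le|z|\le1$, then for $J_+(X)$ Cauchy's formula gives
$$\delta h(q)\,h(q)^{-1}=\frac1{2\pi i}\oint_{|z|=r}\frac{Ad(h(z))X(z)}{z-q}\,dz,\qquad |q|<r\ \text{ or }\ q\in\Delta_-.\tag{1.2}$$
Let $p\to p^*$ be reflection in the circle, let $X^*(p)=X(p^*)^*$, and put
$$\nabla_\pm(X)=J_\pm(X)-\overline{J_\pm(X^*)}.$$
This is complex linear in $X$. For $\mathfrak k$-valued $X$ it is the derivative along the flow of $e^{sX}$.

We use two kinds of *test functions*.

- A *point function* is $\Phi=F(h(p_1),\dots,h(p_n))$. The $p_j$ are distinct points off $S^1$, and $F\in C^\infty(G^n)$ is invariant under the diagonal left action of $G$ and compactly supported modulo that action.
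- A *jet function* is a smooth compactly supported function of $g_0$ and finitely many $\theta_n^\pm$, among them $\theta_1^\pm$.

Each kind determines probability measures on $\Omega$ and is dense in their $L^2$ spaces.

**Lemma (1.3).** *Let $g\in\Omega$, let $\Phi$ be a test function, and let $X$ be an analytic $\mathfrak k$-valued loop acting on one side. Then $s\to\Phi(g\cdot e^{sX})$ is defined off a discrete subset of $\mathbb R$ and extends smoothly to $\mathbb R$.*

*Proof of (1.3).* Suppose $X$ acts on $\Delta_+$. The new frame is obtained from the Riemann–Hilbert factorization of $h_+e^{sX}$ on a circle $|z|=r$ close to $S^1$. This amounts to inverting a holomorphic family of Fredholm Toeplitz operators, which is invertible at $s=0$. By the analytic Fredholm theorem the arguments of $\Phi$ are meromorphic in $s$. At an exceptional value of $s$, either they all extend analytically, or one has a pole and $\Phi$ vanishes nearby. ∎

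## §2. Convergence of the Riemann–Hilbert Factors.

From now on $\mu$ is an invariant measure and $E$ denotes expectation. Ergodicity is not assumed until §5.

**Proposition (2.1).** *For $1\le q<2$ we have $\|\theta_n^\pm\|_{L^q(\mu)}\le C_q\,n$.*

For $n=1$ this follows from Pickrell's observation that a root component of $\theta_1^\pm$ is an equivariant map to a sphere. We replace the point on the sphere by a divisor.

*Proof of (2.1).* Fix a root vector $e$ and put $X=ez^{-n}$. Let $\iota:SL(2,\mathbb C)\to G(\mathbb C[z,z^{-1}])$ be the homomorphism which sends the lower and upper nilpotent generators to $ez^{-n}$ and $e^*z^n$. It maps $SU(2)$ into $L_{pol}K$.

Write $\mathcal H=V((z))=\mathcal H_-\oplus\mathcal H_+$, where $\mathcal H_+=V[[z]]$ and $\mathcal H_-=z^{-1}V[z^{-1}]$, and let $\Pi$ be the projection to $\mathcal H_+$. Put $W=h_+^{-1}\mathcal H_-$. The projection to $\mathcal H_+$ along $W$ is $\Pi_W=h_+^{-1}\Pi h_+$.

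The lattice $\Lambda_s=\iota(s)\mathcal H_+$ depends only on the image of $s$ in $\mathbb P^1$. It lies between $z^N\mathcal H_+$ and $z^{-N}\mathcal H_+$, with $N\le Cn$. If $M$ is a lattice contained in every $\Lambda_s$, then
$$\Lambda_s/M\to\mathcal H/(W+M)$$
is a map between vector bundles of equal rank on $\mathbb P^1$, invertible at $s=1$. Let $\mathfrak d(g)$ be the zero divisor of its determinant. This does not depend on $M$.

For $u\in SU(2)$, replacing $g$ by $g\,\iota(u)$ replaces $W$ by $\iota(u)^{-1}W$, because the factor $\phi$ in (1.1) then belongs to $G(\mathbb C[z^{-1}])$. Hence $\mathfrak d(g\,\iota(u))=u^{-1}\mathfrak d(g)$, and the law of $\mathfrak d$ is $SU(2)$-invariant. In particular $\mathfrak d$ almost surely avoids any given point.

In the affine coordinate $\zeta$, the lattice $e^{\zeta X}\mathcal H_+$ is the graph of
$$A_\zeta=(1-\Pi)e^{\zeta X}\Pi e^{-\zeta X}\Pi:\mathcal H_+\to\mathcal H_-.$$
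Thus $\mathfrak d$ is almost surely the divisor of the polynomial $P(\zeta)=\det(1+\Pi_WA_\zeta)$. The operator $A_\zeta$ has bounded degree in $\zeta$ and takes values in a fixed space of dimension $O(n)$. So $\deg P\le Cn$.

Write $h_+=\sum a_lz^l$ and $h_+^{-1}=\sum b_lz^l$. For $1\le m\le n$ and $v\in V$, the coefficient of $z^{n-m}$ in $\Pi_W(vz^{-m})$ is $\sum_{l=m}^nb_{n-l}a_lv$. Summing over $m$,
$$P'(0)=\operatorname{tr}\big(\Pi_W(1-\Pi)X\Pi\big)=\operatorname{tr}_V\Big(\sum_{l=1}^nl\,b_{n-l}a_l\,e\Big)=\operatorname{tr}_V(\theta_n^+e).$$
Since $P(0)=1$, this gives $\operatorname{tr}_V(\theta_n^+e)=-\sum_{\zeta\in\mathfrak d}\zeta^{-1}$.

The expectation of the counting measure of $\mathfrak d$ is a multiple, at most $Cn$, of normalized spherical area $d\omega$. By Hölder's inequality,
$$E|\operatorname{tr}_V(\theta_n^+e)|^q\le(Cn)^q\int|\zeta|^{-q}d\omega.$$
The integral is finite for $q<2$, and root vectors span $\mathfrak g$. ∎

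**Corollary (2.2).** *The measure $\mu$ is carried by $\Omega$ and is $L_{an}K$-biinvariant. For $1\le q<2$,*
$$\big\|\sup_{|z|\le r}|\theta(z)|\big\|_{L^q}\le C_q(1-r)^{-2}.\tag{2.3}$$

*Proof of (2.2).* Summing (2.1) gives (2.3). So $\theta$ converges almost surely on both sides, and then so does $h$.

The Lie algebra $L_{pol}\mathfrak k$ is spanned by the constants and the elements $ez^{-n}-e^*z^n$. These generate one-parameter subgroups of $L_{pol}K$. The action on $L_{hyp}G$ is continuous for uniform convergence in a collar of $S^1$. By the Trotter formula, $\mu$ is invariant under $e^X$ for $X\in L_{pol}\mathfrak k$. Truncating Fourier series extends this to analytic $X$, and these exponentials generate $L_{an}K$. ∎

Let $\Phi$ and $X$ be as in (1.3), and suppose $\nabla(X)\Phi\in L^q$ for some $q\ge1$. Then (1.3) gives
$$\pi(e^{sX})\Phi-\Phi=\int_0^s\pi(e^{uX})\nabla(X)\Phi\,du\quad\text{in }L^q,\qquad\text{hence}\quad E[\nabla(X)\Phi]=0.\tag{2.4}$$

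## §3. The Sugawara Identity.

In this section $t$ denotes either $z$ or a linear fractional coordinate in which the circle is the real line. We take $\theta=h^{-1}dh/dt$.

Let $\Phi=F(h(p_1),\dots,h(p_n))$ be a point function. For $e\in\mathfrak g$, let $R_j(e)$ and $L_j(e)$ be the holomorphic derivatives of $F$ in its $j$th argument $a$, along $a\to a\exp(se)$ and $a\to\exp(se)a$ respectively. Introduce barred indices by
$$p_{\bar\jmath}=p_j^*,\qquad R_{\bar\jmath}(e)=-\overline{R_j(e^*)},\qquad L_{\bar\jmath}(e)=-\overline{L_j(e^*)}.$$
Roman indices are unbarred, and Greek indices may be of either kind. Both $j$ and $\bar\jmath$ are assigned the side $s(j)$ which contains $p_j$. Let $I_\pm$ be the set of indices assigned to $\Delta_\pm$. For a constant loop $e$,
$$\nabla_\pm(e)=\sum_{\alpha\in I_\pm}R_\alpha(e).\tag{3.1}$$
We abbreviate $\sum_aR_\alpha(e_a)R_\beta(e_a)$ to $R_\alpha\cdot R_\beta$, and likewise for $L$.

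**Lemma (3.2).** *For each $i$,*
$$\kappa\frac{\partial\Phi}{\partial p_i}=\sum_a\nabla_{s(i)}\Big(\frac{e_a}{t-p_i}\Big)R_i(e_a)\Phi+\sum_{\substack{\beta\in I_{s(i)}\\ \beta\ne i}}\frac{R_\beta\cdot R_i}{p_i-p_\beta}\Phi-\sum_{j\ne i}\frac{L_j\cdot L_i}{p_i-p_j}\Phi.$$
*Each term of the first sum lies in $L^q$ for $q<2$ and has mean zero. Terms with an infinite denominator are omitted.*

*Proof of (3.2).* Let $X=e/(t-p_i)$ act on the side $s(i)$. In the notation of §1, $Y=-Ad(h(p_i))e/(t-p_i)$. Letting $t\to p_i$ gives $\delta h(p_i)=h(p_i)[\theta(p_i),e]$. The function $X^*$ is holomorphic on this side, so it acts simply by right multiplication. Therefore
$$\nabla_{s(i)}(X)=R_i([\theta(p_i),e])+\sum_{\substack{\beta\in I_{s(i)}\\ \beta\ne i}}\frac{R_\beta(e)}{p_\beta-p_i}-\sum_{j\ne i}\frac{L_j(Ad(h(p_i))e)}{p_j-p_i}.$$
On a point function the result is bounded by $C(1+|\theta(p_i)|)$. By conjugation the same holds for $X^*$. The integrability and mean zero assertions now follow from (2.3) and (2.4).

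Take $e=e_a$, apply this operator to $R_i(e_a)\Phi$, and sum over $a$. The tensor $\sum_a[\theta,e_a]\otimes e_a$ is antisymmetric. With $\theta=\theta(p_i)$ we therefore have
$$\sum_aR_i([\theta,e_a])R_i(e_a)=\tfrac12R_i\Big(\sum_a[[\theta,e_a],e_a]\Big)=\kappa R_i(\theta)=\kappa\frac\partial{\partial p_i}.$$
For $j\ne i$, invariance of the form gives $\sum_aL_j(Ad(h(p_i))e_a)R_i(e_a)=L_j\cdot L_i$. This proves the formula. ∎

Now use the real line coordinate. For a real polynomial $v$ of degree at most two, put
$$\partial_v\Phi=\sum_\alpha v(p_\alpha)\frac{\partial\Phi}{\partial p_\alpha}.$$
This is the derivative of $\Phi$ when all its points move along the Möbius flow of $v$.

**Proposition (3.3).** *For every point function $\Phi$,*
$$\kappa\,\partial_v\Phi=\sum_{\alpha,a}\nabla_{s(\alpha)}(c^v_\alpha e_a)R_\alpha(e_a)\Phi,\qquad c_\alpha^v(t)=\frac{v(p_\alpha)}{t-p_\alpha}+\frac{v'(p_\alpha)}2.$$

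*Proof of (3.3).* Complex conjugation shows that (3.2) also holds for a barred index, with the last sum running over barred indices. Multiply the equation for $\alpha$ by $v(p_\alpha)$ and add. Since
$$\frac{v(p)-v(q)}{p-q}=\frac{v'(p)+v'(q)}2,$$
symmetrizing shows that the $R\cdot R$ terms sum to
$$\tfrac12\sum_\alpha v'(p_\alpha)\Big(\sum_{\beta\in I_{s(\alpha)}}R_\beta\cdot R_\alpha-R_\alpha\cdot R_\alpha\Big)\Phi.$$
Treat the $L\cdot L$ terms in the same way. Since $\sum_jL_jF=\sum_jL_{\bar\jmath}F=0$, they contribute $+\frac12\sum_\alpha v'(p_\alpha)L_\alpha\cdot L_\alpha\Phi$. The left and right Casimir operators on $G$ coincide, so the diagonal terms cancel. Now use (3.1). ∎

**Corollary (3.4).** *Every invariant measure is $\mathcal D$-invariant.*

*Proof of (3.4).* By (3.3), $E[\partial_v\Phi]=0$ for every point function. So $E\,F(h(\sigma p_1),\dots,h(\sigma p_n))$ does not depend on $\sigma\in PSL(2,\mathbb R)$. Thus every invariant measure is Möbius invariant.

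For $\sigma\in\mathcal D$, the measure $\sigma_*\mu$ is $L_{an}K$-biinvariant by (2.2), so it too is Möbius invariant. Hence the stabilizer of $\mu$ in $\mathcal D$ contains the normal subgroup generated by the Möbius group. By Herman's theorem [H], $\mathcal D$ is simple. ∎

## §4. Growth at the Boundary.

**Proposition (4.1).** *(a) For $0<p<1$ and $z\in\Delta_+$,*
$$\big(E\|Ad\,h(z)\|^p\big)^{1/p}\le C_p(1-|z|)^{-\gamma_p},\qquad\gamma_p=1-\frac{2-p}{2\kappa}.$$

*(b) There is $\gamma<1$ such that, for every $R$,*
$$E\big[1_{\{|\theta_1^-|\le R\}}\|Ad\,h(z)\|\big]\le C_R(1-|z|)^{-\gamma}.$$

*Proof of (4.1).* We begin with a crude bound, using the calculation in Lemma (5.2) of [Pi2]. Let $e$ be a root vector and consider the $SL(2,\mathbb C)$ generated by $ez$ and $e^*z^{-1}$. It contains a unitary loop $k_e=\exp(ez)b$ with $b\in G(\mathbb C[z^{-1}])$.

Write $h_-=\exp(Ze^*z^{-1})r$, where $Z=(\theta_1^-,e)$. Then $r$ lies in the unipotent radical of the corresponding parabolic subgroup. This radical is normalized by our $SL(2,\mathbb C)$ and is contained in $G(\mathbb C[[z^{-1}]])$. A two by two matrix calculation now shows that $\exp(-cez)h_-k_e$ is regular at $\infty$ for $c=1/(1+Z)$. The case $Z=-1$ leads out of the top stratum and has probability zero.

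Thus the action of $(1,k_e)$ replaces $h_+$ by $\exp(-cez)h_+$, and
$$Ad(h(z)^{-1})e=(1+Z)\big(\theta(z;g)-\theta(z;g\cdot(1,k_e))\big).$$
We have $\|Ad\,a^{-1}\|=\|Ad\,a\|$ for $a\in G$. Let $e$ run over a basis and use (2.3). For $1\le q<2$ this gives
$$\|Ad\,h(z)\|\le(1+|\theta_1^-|)\,\xi(z),\qquad\|\xi(z)\|_{L^q}\le C_q(1-|z|)^{-2}.\tag{4.2}$$
By the Schwarz inequality, $E\|Ad\,h(z)\|^p$ is locally bounded for $p<1$.

Next apply (3.2) in the coordinate $z$, with the two points $z$ and $\infty$. Put $\mathcal L=\sum_a\overline{R(e_a)}R(e_a)$. For $F\in C_c^\infty(G)$ we obtain
$$\kappa\frac\partial{\partial z}E\,F(h(z))=\frac{\bar z}{1-|z|^2}\,E\,\mathcal LF(h(z)),$$
together with the conjugate equation. Along a radius, with $\tau=-\log(1-|z|^2)$, this is the heat equation
$$\kappa\frac d{d\tau}E\,F(h(z))=E\,\mathcal LF(h(z)).\tag{4.3}$$

Let $F_p(a)=|Ad(a^{-1})e|^p$. This function is right $K$-invariant, and transforms by a character under left translation by a Borel subgroup. So $\mathcal LF_p/F_p$ is a constant, which depends polynomially on $p$. For $p=2m$, $F_p$ is the squared norm of a holomorphically varying vector in the module of highest weight $m\psi$, and the constant is $C(m\psi)$. Hence for all $p$,
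$$\mathcal LF_p=\Big(\frac{p^2}2+p(\kappa-1)\Big)F_p=\kappa\,p\,\gamma_p\,F_p.$$

Apply the integrated form of (4.3) to $F_p\,\chi(N^{-1}\log\|Ad\,a\|_{HS})$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The left-invariant derivatives of $\log F_p$ and of $\log\|Ad\,a\|_{HS}$ are bounded. For $p<1$, the bound (4.2) therefore lets us send $N\to\infty$ by dominated convergence. The result is
$$E\,F_p(h(z))=(1-|z|^2)^{-p\gamma_p}E\,F_p(g_0).$$
Summing over a basis of root vectors proves (a).

For (b), interpolate by Hölder's inequality between (a) and the $L^{3/2}$ bound which (4.2) gives on $\{|\theta_1^-|\le R\}$. As $p\uparrow1$, the resulting exponent tends to $1-\frac1{2\kappa}$. ∎

The norms of $a^{\pm1}$ in $V$ are bounded by a fixed power of $\|Ad\,a\|$. Apply (4.1)(a) on $\Delta_+$, and its mirror image to $h(0)^{-1}h$ on $\Delta_-$. For a small $\delta>0$, which we now fix, we find
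$$E\int_{|z|<2}\big(\|h\|^\delta+\|h^{-1}\|^\delta\big)\,dA<\infty.\tag{4.4}$$
Call $g$ *regular at* $x\in S^1$ if this area integral is finite and
$$2^{-j}\|Ad\,h((1-2^{-j})x)\|\to0\quad\text{as }j\to\infty.$$
Since $\gamma_p<1$, the $p$th moments of these quantities are summable. So for each $x$, almost every $g$ is regular at $x$.

**Lemma (4.5).** *Suppose that $g$ and $g'$ agree off a finite set and that both are regular at each of its points. Then $g=g'$.*

*Proof of (4.5).* The map $\phi=h'h^{-1}$ is holomorphic on the sphere, apart from the finite set. Let $x$ be one of the exceptional points. The function $\|\phi\|^{\delta/2}$ is subharmonic and integrable in a punctured neighborhood of $x$, so it is $O(|z-x|^{-2})$. Thus $\phi$ is meromorphic at $x$.

By the Cartan decomposition of $G(\mathbb C((z-x)))$ we can write $\phi=a\,(z-x)^\nu\,b$. Here $a,b\in G(\mathbb C[[z-x]])$ and $\nu$ is a dominant cocharacter. The order of the pole of $Ad\,\phi$ is $\psi(\nu)$. Because $G$ is simply connected, $\nu$ lies in the coroot lattice, which contains no nonzero minuscule coweight. So either $\nu=0$ or $\psi(\nu)\ge2$.

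Regularity gives $|z-x|^2\|Ad\,\phi(z)\|\to0$ along $z=(1-2^{-j})x$. Hence $\nu=0$. It follows that $\phi$ is holomorphic on the sphere, and so is constant. ∎

A *coupling* is a random pair $(g,g')$ in which each member has law $\mu$. The next lemma shows that agreement survives limits of couplings.

**Lemma (4.6).** *Let couplings $(g_n,g_n')$ converge in law to $(g,g')$. Let $N$ be a small open disk centered on $S^1$, and let $k_n:N\setminus S^1\to G$ be nonrandom holomorphic maps tending uniformly to $1$. If each $\phi_n=h_n'k_n^{-1}h_n^{-1}$ almost surely extends holomorphically to $N$, then $g$ and $g'$ almost surely agree on $N\cap S^1$.*

*Proof of (4.6).* By (4.4), $E\int_N\|\phi_n\|^{\delta/2}dA$ is bounded. By subharmonicity and Montel's theorem, the laws of the $\phi_n$ are tight in the space of holomorphic maps $N\to G$. A joint limit point $(g,g',\phi)$ satisfies $\phi=h'h^{-1}$ on $N\setminus S^1$. ∎

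Fix $\gamma'$ with $\gamma<\gamma'<1$.

**Proposition (4.7).** *The representation $\pi$ extends to $\Gamma$ and is strongly continuous for the Hölder topology $C^{\gamma'}$. Each $\pi(k)$ is induced by a measure-preserving transformation $g\to g\cdot k$. If $A$ is elementary and $k\in\Gamma(A^c)$, then $g\cdot k$ and $g$ almost surely agree on $A$.*

*Proof of (4.7).* Let $\Phi$ be a jet function and $X$ a $\mathfrak k$-valued trigonometric polynomial. By (1.2) and (4.1)(b), for $\frac12\le r<1$,
$$\|\nabla_+(X)\Phi\|_{L^1}\le C_\Phi(1-r)^{-\gamma}\sup_{|z|=r}|X(z)|.$$

An analytic $X$ has a Littlewood–Paley decomposition $\sum X_j$, converging in a collar. The piece $X_j$ has degree at most $2^{j+1}$, and $\|X_j\|_\infty\le C2^{-j\gamma'}\|X\|_{C^{\gamma'}}$. On the circle of radius $1-2^{-j-1}$ the maximum principle gives $|X_j|\le4\|X_j\|_\infty$. Summing over $j$, treating the other side in the same way, and using (2.4), we obtain
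$$\|\pi(e^X)\Phi-\Phi\|_{L^1}\le C_\Phi\|X\|_{C^{\gamma'}}.$$
Jet functions are bounded and dense, and analytic loops are dense in $\Gamma$. This gives the continuous extension. Its operators are unitary and multiplicative, so they come from transformations of $(\Omega,\mu)$.

For the last assertion, note that $\Gamma(A^c)$ is generated by exponentials, because $K$ is simply connected. We may thus take $k=e^X$ with $X$ supported in $A^c$. Let $X_n$ be the convolution of $X$ with the heat kernel of the circle at time $1/n$, and put $k_n=e^{X_n}$.

Then $k_n$ is holomorphic on $\mathbb C^\times$ and tends to $k$ smoothly on $S^1$. By the Gaussian form of the kernel, $k_n\to1$ uniformly on a small disk about any point of $A$. In view of (1.1), Lemma (4.6) applies to the couplings $(g,g\cdot k_n)$. ∎

Together, (2.2), (3.4) and (4.7) prove Theorem (0.2).

## §5. The Continuous Product.

From now on $\mu$ is ergodic. Let $\mathcal G_A$ be the $\sigma$-field of events fixed by $\Gamma(A^c)$, modulo null sets. Its conditional expectation $P_A$ is the projection onto the $\Gamma(A^c)$-fixed vectors.

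A coupling is the same thing as a $\mu$-preserving Markov operator $Q$, through the formula $E[f(g)f'(g')]=E[f\,Qf']$. Convergence in law corresponds to weak operator convergence, and the set of couplings is compact. The operator $P_A$ corresponds to two copies of $g$ which are conditionally independent given $\mathcal G_A$.

**Lemma (5.1).** *(a) In the coupling $P_A$, the two loops almost surely agree on $A$.*

*(b) Let $O_n$ be the $1/n$-neighborhood of a finite subset of $S^1$, and let $k_n\in\Gamma(O_n)$ be arbitrary. Then $\pi(k_n)\to1$ and $P_{O_n^c}\to1$ strongly.*

*Proof of (5.1).* By the Alaoglu–Birkhoff ergodic theorem, $P_A$ is a limit of convex combinations of the operators $\pi(k)$ with $k\in\Gamma(A^c)$. Part (a) follows from (4.7) and (4.6).

In (b), consider a weak limit point of either sequence. By (4.6), its two loops agree off the finite set. By (4.5), they are equal. So the sequence tends weakly to $1$. Since it consists of contractions, it tends strongly to $1$. ∎

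*Proof of (a) and (b) of Theorem (0.3).* We prove (a) for the fields $\mathcal G_A$, and then show that $\mathcal G_A=\mathcal F_A$.

*Independence.* The groups $\Gamma(A)$ and $\Gamma(A^c)$ commute. So $P_AP_{A^c}$ is the projection onto the vectors fixed by both, that is, by all loops which are trivial near $\partial A$.

Given $k\in\Gamma$, choose $k_n$ which is trivial near $\partial A$ and such that $k_n^{-1}k$ is supported within $1/n$ of $\partial A$. By (5.1)(b), $\pi(k_n)\to\pi(k)$. Hence a vector in the range of $P_AP_{A^c}$ is fixed by $\Gamma$, and is constant by ergodicity. Thus $\mathcal G_A$ and $\mathcal G_{A^c}$ are independent.

*Generation.* Let $A_1,\dots,A_n$ be a partition of the circle into elementary sets. Let $g,g'$ be conditionally independent copies given $\mathcal G=\bigvee\mathcal G_{A_i}$. Fix $i$, and sample a third loop $g''$ from the conditional law given the $\mathcal G_{A_i}$-data, which $g$ and $g'$ share.

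Both $(g,g'')$ and $(g',g'')$ realize the coupling $P_{A_i}$. By (5.1)(a), $g$ and $g'$ agree on $A_i$. This holds for every $i$, so (4.5) gives $g=g'$ almost surely. Therefore $\mathcal G$ is the whole $\sigma$-field.

Now let $A,B$ be disjoint and put $C=(A\cup B)^c$. The field $\mathcal G_{A\cup B}$ contains $\mathcal G_A\vee\mathcal G_B$ and is independent of $\mathcal G_C$. Also $\mathcal G_A\vee\mathcal G_B\vee\mathcal G_C$ is the whole $\sigma$-field. It follows that $\mathcal G_{A\cup B}=\mathcal G_A\vee\mathcal G_B$.

Consequently $P_AP_{A'}=P_{A\cap A'}$ for all elementary $A,A'$. With (5.1)(b), this gives the last assertion of (a).

*Identification.* By (4.7), $\mathcal F_A\subset\mathcal G_A$. For the converse, choose Borel random variables $\xi$ and $\eta$ generating $\mathcal G_A$ and $\mathcal G_{A^c}$. They are independent, and $g=g(\xi,\eta)$ almost surely.

By (5.1)(a) and Fubini's theorem, there are values $\xi_0,\eta_0$ and a set $\Omega'$ of full measure with the following property. For $g\in\Omega'$, the loop $\tilde g=g(\xi(g),\eta_0)$ agrees with $g$ on $A$, agrees with $g(\xi_0,\eta_0)$ on $A^c$, is regular on $\partial A$, and satisfies $\xi(\tilde g)=\xi(g)$.

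Suppose $g_1,g_2\in\Omega'$ agree on $A$. Then $\tilde g_1$ and $\tilde g_2$ agree on both $A$ and $A^c$. They are equal by (4.5), so $\xi(g_1)=\xi(g_2)$. Hence, for a Borel set $B$, the union of the agreement classes which meet $\xi^{-1}(B)\cap\Omega'$ differs from $\xi^{-1}(B)$ only outside $\Omega'$. This shows $\mathcal G_A\subset\mathcal F_A$. ∎

We recall the spectral theory of continuous products ([T], §3d and §6), which applies once the circle is cut at a point. Property (0.3)(a) implies that there is a projection-valued measure $\mathcal S$ on closed sets, generated by the $E_A$, with $E_A=\mathcal S\{S\subset\bar A\}$. Any given point lies outside almost every $S$. The *first chaos*
$$H_1=\{f\in L^2:\ f=E_Af+E_{A^c}f\text{ for all }A\}$$
is the spectral subspace of the one-point sets. If $H_1=0$, then almost every $S$ has no isolated points.

## §6. The First Chaos.

On $H_1$, the measure $\mathcal S$ is a nonatomic spectral measure on the circle. Let $M_\varphi$ be the operator on $H_1$ corresponding to a bounded function $\varphi$. It commutes with $\pi(\Gamma)$, because each $\Gamma(A^c)$ is normal in $\Gamma$.

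We first show that loops act on $H_1$ through their values, with no dependence on their derivatives. This is where $\gamma'<1$ is needed.

**Lemma (6.1).** *Let $e\in\mathfrak k\oplus\mathfrak k$, and let $f\in H_1$ satisfy $\pi(\exp(se))f=e^{ims}f$ for all real $s$. Then for every smooth real function $\varphi$,*
$$\pi(\exp(\varphi e))f=M_{\exp(im\varphi)}f.$$

*Proof of (6.1).* Suppose $\varphi$ equals a constant $c$ on an arc $I$. Then $\exp((\varphi-c)e)$ fixes $L^2(\mathcal F_I)$, by (0.3)(a) and (b). So the formula holds for $E_If$.

For general $\varphi$, divide the circle into $n$ equal arcs. Choose a smooth staircase $\varphi_n$ which is constant on each arc, except on a subarc of relative length $1/\log n$. We can arrange that $\|\varphi_n-\varphi\|_\infty=O(1/n)$ and $\|\varphi_n'\|_\infty=O(\log n)$. Then $\varphi_n\to\varphi$ in $C^{\gamma'}$.

Let $B_n$ be the union of the exceptional subarcs. By averaging over rotations of the partition, we can also arrange that $\|E_{B_n}f\|^2\le\|f\|^2/\log n$. The formula for $\varphi_n$ holds with error at most $2\|E_{B_n}f\|$. Now let $n\to\infty$ and use (4.7). ∎

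**Lemma (6.2).** *The space $H_1\cap L^4$ is stable under $M_\varphi$ for continuous $\varphi$. It is nonzero if $H_1$ is nonzero.*

*Proof of (6.2).* For a partition into arcs, the variables $E_If$ are independent and have mean zero. Symmetrization and the contraction principle give
$$\Big\|\sum c_IE_If\Big\|_4\le C\max|c_I|\,\|f\|_4.$$
The first assertion follows by uniform approximation.

For real nonzero $f\in H_1$, the process $x\to E_{(-\infty,x)}f$ has independent increments and is continuous in $L^2$. Consider its Lévy–Itô decomposition. The Gaussian part, and the compensated sums of the jumps with modulus in $[1/m,m]$, belong to $H_1$ and have moments of all orders. They cannot all vanish. ∎

**Proposition (6.3).** *Suppose the representation of the constant loops $K\times K$ with highest weight $(\lambda_+,\lambda_-)$ occurs in $H_1\cap L^4$. Then*
$$C(\lambda_+)+C(\lambda_-)=\kappa.$$

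*Proof of (6.3).* Use the real line coordinate. By (3.4), the affine group acts unitarily by $U_\sigma f(g)=f(g\circ\sigma)$. It commutes with the constant loops, and $U_\sigma E_AU_\sigma^{-1}=E_{\sigma A}$. Let $T$ and $D$ be the skew-adjoint generators of translations and dilations. On $H_1$ we have
$$[T,M_\varphi]=-M_{\varphi'}.\tag{6.4}$$

Take a nonzero $f\in H_1\cap L^4$ of the given type. By (6.2), we may suppose that its spectral measure is supported in a bounded interval. After smoothing over the affine group, we may also suppose that $f$ is in the domains of $T$ and $D$. Then $M_xf$ is defined, lies in $H_1\cap L^4$, and is in the domain of $T$.

Let $\Psi$ be a point function. Let $\varphi$ be a linear combination of $1$ and the functions $1/(t-p_\alpha)$ with $\alpha\in I_\pm$. For $e\in\mathfrak g$ we claim that
$$E[f\,\nabla_\pm(\varphi e)\Psi]=-E[(M_\varphi\nabla_\pm(e)f)\,\Psi].\tag{6.5}$$
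By linearity we may take $\varphi$ real and $e\in\mathfrak k$. Differentiate
$$E[f\,\pi(e^{s\varphi e})\Psi]=E[(\pi(e^{-s\varphi e})f)\,\Psi]$$
at $s=0$. On the left use (2.4) in $L^{4/3}$. On the right decompose $f$ into finitely many eigenvectors of $e$ and use (6.1). This proves (6.5). The same argument applies with $M_xf$ in place of $f$.

In (3.3), the vector fields $v=1$ and $v=t$ have coefficients
$$c^1_\alpha=\frac1{t-p_\alpha},\qquad c^t_\alpha=\frac t{t-p_\alpha}-\frac12.$$
Pair the identity for $v=t$ with $f$, pair the identity for $v=1$ with $M_xf$, and subtract. By (6.5), all terms with a denominator cancel. Put $C=C(\lambda_+)+C(\lambda_-)$. Using (3.1), what remains is
$$\kappa E[f\,\partial_t\Phi]-\kappa E[M_xf\;\partial_1\Phi]=\frac12\sum_{\pm,a}E[\nabla_\pm(e_a)f\;\nabla_\pm(e_a)\Phi]=-\frac C2E[f\Phi].$$

By (2.3), $\partial_1\Phi$ and $\partial_t\Phi$ are the derivatives of $U_\sigma\Phi$ in $L^{4/3}$ along translations and dilations. We can therefore move these derivatives onto the other factor. Since point functions are dense,
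$$TM_xf-Df=-\frac C{2\kappa}f.$$
Take the real part of the inner product with $f$. Skew-adjointness gives $\operatorname{Re}\langle Df,f\rangle=0$. Together with (6.4) it also gives
$$2\operatorname{Re}\langle TM_xf,f\rangle=\langle[T,M_x]f,f\rangle=-\|f\|^2.$$
Hence $C=\kappa$. ∎

*Proof of (c) of Theorem (0.3).* If $H_1\ne0$, then by (6.2) some pair $(\lambda_+,\lambda_-)$ as in (6.3) exists. The two weights cannot both be zero.

For a nonzero dominant weight $\lambda$, summing over the positive roots gives
$$(\lambda,2\rho)=\sum_{\alpha>0}(\lambda,\alpha)\ge\frac{\sum_{\alpha>0}(\lambda,\alpha)^2}{(\lambda,\psi)}=\frac{\kappa(\lambda,\lambda)}{(\lambda,\psi)}\ge\frac\kappa2(\lambda,\psi)\ge\frac\kappa2.$$
So $C(\lambda)>\kappa/2$, and the two weights cannot both be nonzero.

Let $\lambda$ be the one nonzero weight. The diagonal copy of the center of $K$ acts trivially on $\Omega$, so $\lambda$ is in the root lattice. It therefore dominates the highest short root $\psi_s$, and
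$$C(\lambda)\ge C(\psi_s)=\mathsf h\,(\psi_s,\psi_s),$$
where $\mathsf h$ is the Coxeter number. In the simply laced cases this equals $2\kappa$. For $B_n$, $C_n$ ($n\ge2$) and $F_4$ it equals $\mathsf h$, which exceeds $\kappa$. This contradicts (6.3). ∎

**Remark (6.6).** For $G_2$ the seven dimensional representation has $C=4=\kappa$. The argument then leaves the types $7\otimes1$ and $1\otimes7$. By (6.1), a vector of either type in $H_1$ is fixed by all loops acting on one side. So (c) also holds for $G_2$ if $\mu$ is ergodic for the left and right actions separately. We have not proved this ergodicity.

## §7. Decomposition of the Regular Representation.

*Proof of (0.4).* By the approximations in (2.2) and (4.7), the polynomial loops generate the same von Neumann algebra $\mathcal M$ as $\Gamma$. The operator $E_A$ is the projection onto the fixed vectors of a normal subgroup of $\Gamma$. It therefore lies in the center of $\mathcal M$, and so do all values of $\mathcal S$. Each point lies outside almost every $S$, so almost every $S$ is null by Fubini's theorem. This proves (a).

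On an irreducible subrepresentation $H'$, each $E_A$ acts as $0$ or $1$. By (5.1)(b), every point of the circle lies in an arc $O$ with $E_{O^c}=1$ on $H'$. Finitely many of these arcs cover the circle. The product of their projections is $E_\emptyset$, the projection onto the constants. This proves (b).

Suppose $K\ne G_2$. Then $H_1=0$, so almost every nonempty $S$ is perfect and null, and hence is a Cantor set. Let $m$ be a finite measure equivalent to the restriction of $\mathcal S$ to nonempty sets, and fix $\epsilon>0$.

Divide the circle into $n$ equal arcs, and choose at random a proportion $\epsilon2^{-j}$ of them, rounded down. Almost every nonempty $S$ is infinite, so it meets the chosen arcs with probability tending to one as $n\to\infty$. Hence there is an elementary set $O_j$ of length at most $2\pi\epsilon2^{-j}$ with $m\{S\cap O_j=\emptyset\}<1/j$.

The open set $O=\bigcup_{j\ge1}O_j$ has length at most $2\pi\epsilon$ and meets almost every nonempty $S$. A vector fixed by $\Gamma(O)$ has spectral measure concentrated on sets which miss $O$. It is therefore constant. ∎

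Besides the case of $G_2$ in (0.3)(c), three questions remain open here.

First, we have not decided whether the fibers of the decomposition in (0.4) are irreducible.

Second, our results cover the symmetric spaces of type II in [Pi2], but not those of type I. There the two sides are tied together by a reality condition, and the analogue of (4.3) is not a closed equation.

Third, one would like to know the size of the spectral sets. Formula (1.2) suggests that changing the loop on an arc of length $\epsilon$ about $x$ has a visible effect when $\epsilon\|Ad\,h((1-\epsilon)x)\|$ is at least of order one. By (4.1), this has probability at most $\epsilon^{1/(2\kappa)-o(1)}$. This heuristic leads to the following.

**Conjecture (7.1).** *Almost every nonempty spectral set has Hausdorff dimension $1-\frac1{2\kappa}$. For $K=SU(2)$ this is $3/4$.*
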